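\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\affine}{\mathbf{A}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Boxe}{\mathrm{Box}}
\newcommand{\antican}{\omega_{X,\orb}^{-1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\age}{age}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
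\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Notations}[theorem]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-heights on toric stacks: a short proof]{A short proof of the multi-height asymptotic formula for split toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bongiorno's asymptotic formula for the number of rational points of a split toric stack over $\Q$ whose multi-height lies in a translate of a fixed compact set. At each place, the local height of the coarse space is a piecewise linear function of the logarithms of the Cox coordinates. At a prime, the contribution of the twisted sectors rounds its value to a lattice point. The integral parametrization then follows from unique factorization, and the count from convexity. We also obtain a slightly sharper error term and the mass formula at every prime, and we correct a factor in the leading constant.
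\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conjectures of Batyrev, Manin and Peyre \cite{FMT,BM,Peyre95} predict how many rational points of a Fano variety have bounded anticanonical height. Peyre later asked \cite[Question 4.8]{Peyre21} for a finer count, in which the heights attached to all line bundles are prescribed together. For split toric varieties, this question was studied by Demirhan and Takloo-Bighash \cite{DT} with height zeta functions, and answered over $\Q$ by Bongiorno \cite{BonVar} with the torsor method of Salberger \cite{Sal}. Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2]{TTT} have recently obtained the limit formula for a large class of smooth equivariant compactifications over number fields.

These results concern varieties. On a stack, a rational point may extend over $\Z_p$ only after a root of $p$ has been extracted \cite{ESZB}. The heights of Darda and Yasuda \cite{DY} record this through a twisted sector attached to each such prime, and these authors proved the analogue of Manin's conjecture for split toric stacks \cite{DYtoric}. The multi-height formula for these stacks is the main theorem of \cite{Bon}, which contains the only proof we know of. The aim of this article is to give a simpler one.

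In the statement, $h$ is the natural multi-height and $\nu$ is the measure with density $e^{\langle\antican,\cdot\rangle}$. The classes $[D_i]$ are indexed by the rays $\rho$ of the fan and by the twisted sectors $b$. All definitions are recalled below.

\begin{theorem}\label{thm_main}
Let $X$ be a proper split toric stack over $\Q$, and let $\D_1\subset\Pic_{\orb}(X)^\vee_\R$ be a finite union of compact convex sets. Let $u$ lie in the interior of the dual of the orbifold effective cone, and put $\D_B=\D_1+\log(B)u$ and $u_i=\langle[D_i],u\rangle$. Then $u_i>0$ for all $i$, and for $0<\varepsilon<\frac12$ and $B>1$ the number of $P\in X(\Q)$ with $h(P)\in\D_B$ is
\[
B^{\langle\antican,u\rangle}\Bigl(\nu(\D_1)\,\tau_{\orb}(X)
+O\Bigl(\sum_{\rho}B^{-(1-\varepsilon)u_\rho}+\sum_{b}B^{-(\frac12-\varepsilon)u_b}\Bigr)\Bigr).
\]
Here $\tau_{\orb}(X)>0$ is the Tamagawa number of Definition~\ref{def_tamagawa}.
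\end{theorem}

This contains \cite[Theorem 1.1]{Bon}, where $\D_1$ is a finite union of compact polyhedra, together with the error term $O(B^{-(\frac12-\varepsilon)\min u_i})$ of \cite[\S10.4]{Bon}. One correction is needed. Our constant contains the factor $\sharp G(\Z)$, where $G$ is the generic stabilizer, whereas its inverse is printed in \cite[\S9.3]{Bon}. The two agree when $G$ has odd order. In general the correction is forced, as the example of $B\bmu_2$ shows (Remark~\ref{rem_constant}).

The method also gives the mass formula for the local factors of $\tau_{\orb}(X)$, which is proved for tame primes in \cite[Theorem 1.2]{Bon}.

\begin{theorem}\label{thm_mass}
For every prime $p$ we have
\[
\mu_{X,p}(X(\Q_p))=\frac{\sharp_{\gr}X(\F_p)}{p^{\dim X}}+\frac1p\sum_{\cS}\frac{\sharp_{\gr}\cS(\F_p)}{p^{\dim\cS}},
\]
where $\cS$ runs over the twisted sectors and $\sharp_{\gr}$ is the groupoid cardinality.
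\end{theorem}

The simplification comes from a closed formula for the local heights. Write $X=[Y/T]$, where $Y$ is open in an affine space $\affine^I$ and $T$ is a torus with cocharacter lattice $\Lambda\subset\Z^I$. For $w\in\R^I$ there is a unique $\ell(w)\in\Lambda_\R$ such that $w+\ell(w)$ is non-negative and supported on a cone of the fan. For $y\in Y(\Q_p)$, the vector $\ell(v_p(y))$ gives the local height on the coarse space, and its class modulo $\Lambda$ \emph{is} the sector of $y$ at $p$. The stacky term of the height subtracts a representative of this class, so the local height lies in $\log(p)\Lambda$. One element of $T(\Q)$ therefore cancels all the finite local heights. What remains is the real local height $\ell(-\log|y|)$, and the region it cuts out is a finite union of convex sets in logarithmic coordinates.

This replaces Sections 4, 6, 7 and 8 of \cite{Bon}. We do not lift the age to torsors, compute types of torsors or separate the sectors by their ages. We need no reduction to a torsion-free Picard group through the canonical stack, and no compactness theorem for $X(\R)$. The count uses no theorem on semi-algebraic sets.

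Several ingredients are due to others. The plan of counting on a torsor with a M\"obius inversion comes from \cite{Peyre95,Sal}. The statement of the parametrization (Corollary~\ref{cor_param}) and the definition of the measures are Bongiorno's, although no result of \cite{Bon} enters our proofs. For smooth toric varieties, $\ell$ is a logarithmic form of the canonical splitting of \cite[\S9]{Sal}. On the open stacky torus, the description of the sector as a fractional part is due to Darda and Yasuda \cite[Lemmas 3.1.6 and 3.1.9]{DYtoric}. Our contribution is to read both the height and the sector from the same vector of $\Lambda_\R$, at every point and every prime, and to deduce the rest from this.

\subsection{Terminology}
For a stack $X$ and a field $k$, we write $X(k)$ for the set of isomorphism classes of $k$-points. The symbol $\sharp$ is the ordinary cardinality, while $\sharp_{\gr}$ gives a class $P$ the weight $1/\sharp\mathrm{Aut}(P)$. The letter $v$ denotes a place of $\Q$ and $p$ a prime, and $\N$ contains $0$. Absolute values, logarithms, valuations, integer parts, inequalities and divisibility are applied to vectors coordinate by coordinate. Implied constants may depend on $X$, $\D_1$, $u$ and $\varepsilon$.

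\subsection{Outline of the article}
Section~\ref{sec_stacks} expresses the sectors and the orbifold Picard group in coordinates. Section~\ref{sec_heights} contains the formula for the local heights and the parametrization. In Section~\ref{sec_tamagawa} we compute the Tamagawa measures and prove Theorem~\ref{thm_mass}. Theorem~\ref{thm_main} is proved in Section~\ref{sec_count}.

\section{Toric stacks in extended Cox coordinates}\label{sec_stacks}

The results of this section are known: see \cite[Proposition 4.7]{BCS} for the sectors, \cite[Proposition 21]{CCIT} for the orbifold Picard group and \cite[Theorem 1.1]{DYcone} for the effective cone. We prove what we need, which also fixes the signs.

\subsection{The quotient presentation}
The stack $X$ is given by a stacky fan \cite{BCS}. This consists of a finitely generated abelian group $N\neq0$, a complete simplicial fan $\Sigma$ in $N_\R$ and, for each ray $\rho\in\Sigma(1)$, an element $b_\rho\in N$ whose image spans $\rho$. We identify a cone of $\Sigma$ with its set of rays, so that any subset of a cone is a cone. Since $\Sigma$ is complete and simplicial, each vector of $N_\R$ has a unique expression
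\begin{equation}\label{eq_fan}
\sum_{\rho\in\Sigma(1)}c_\rho b_\rho,\qquad\text{where $c_\rho\geqslant0$ and $\{\rho\mid c_\rho\neq0\}$ is a cone.}
\end{equation}

\begin{Notations}
Let $\Boxe$ be the finite set of $b\in N$ whose coefficients $q_\rho(b)$ in \eqref{eq_fan} are all less than $1$. Put $\Boxe^*=\Boxe\setminus\{0\}$ and $I=\Sigma(1)\sqcup\Boxe^*$. Define
\[
\beta:\Z^I\longrightarrow N,\qquad e_\rho\longmapsto b_\rho,\quad e_b\longmapsto b.
\]
Taking integer parts in \eqref{eq_fan} shows that $\beta$ is surjective. Let $\Lambda$ be its kernel and $r$ the rank of $\Lambda$. With the convention $e_0=0$, we set
\[
g_b=\sum_\rho q_\rho(b)e_\rho-e_b\in\Lambda_\Q\qquad(b\in\Boxe).
\]
Finally, $\kappa(a)=\sum_{i\in I}a_i$ for $a\in\R^I$.
\end{Notations}

Let $T$ be the split torus with cocharacter lattice $\Lambda$. It acts on $\affine^I_\Z$ through the inclusion $\Lambda\subset\Z^I$, with finite kernel $G$. Let $Y\subset\affine^I_\Z$ be the open subscheme of points $y$ for which $\{i\mid y_i=0\}$ is a cone. In particular, the coordinates $y_b$ are invertible on $Y$. Then
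\[
X=[Y/T]
\]
by \cite[Proposition 2.3]{Jiang}. Indeed, the vectors $g_b$ show that $T\to\G_m^{\Boxe^*}$ is faithfully flat, and the slice on which all $y_b$ equal $1$ gives the presentation of \cite{BCS}. By Hilbert's Theorem 90, $X(k)=Y(k)/T(k)$ for every field $k$, and the automorphism groups are the stabilizers. Up to inversion of the action, $Y\to X$ is the extended universal torsor of \cite{Bon}.

\subsection{The sectors}
The \emph{sectors} of $X$ are the connected components of the stack of representable morphisms $B\bmu_n\to X$, $n\geqslant1$. Such a morphism is a point of $X$ with an embedding of $\bmu_n$ in its stabilizer. The embeddings $\bmu_n\to T$ correspond to the classes $g\in\Lambda_\Q/\Lambda$ of order $n$, by restriction of the cocharacter $ng$. The stack in question is therefore $\bigsqcup_g[Y^g/T]$, where
\[
Y^g=\{y\in Y\mid y_i=0\text{ whenever }g_i\notin\Z\}.
\]

\begin{lemma}\label{lem_sectors}
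The vectors $g_b$, for $b\in\Boxe$, represent exactly once each class $g$ for which $Y^g$ is non-empty. Over $\Z$ and over any field, the sectors are the stacks $\cS_b=[Y^{g_b}/T]$.
\end{lemma}

\begin{proof}
The scheme $Y^g$ is non-empty if and only if $\{i\mid g_i\notin\Z\}$ is a cone. It is then open in an affine space over $\Z$, with non-empty fibres. Let $g\in\Lambda_\Q$ satisfy this condition, and put $b=-\beta(\lfloor g\rfloor)$. In $N_\R$ we have $b=\beta(g-\lfloor g\rfloor)$. Hence $b\in\Boxe$, its coefficients are the fractional parts of the $g_\rho$, and $g-g_b=\lfloor g\rfloor+e_b\in\Lambda$. Conversely, each $g_b$ satisfies the condition, and its class determines $b=-\beta(\lfloor g_b\rfloor)$.
\end{proof}

We have $\cS_0=X$. The sectors indexed by $\Boxe^*$ are called \emph{twisted}.

\subsection{The orbifold Picard group}

\begin{definition}
The group $\Pic_{\orb}(X)$ consists of the pairs $(L,\varphi)$, with $L\in\Pic(X)$ and $\varphi:\Boxe^*\to\Q$, such that along each $\cS_b$ the group $\bmu_n$ acts on the fibres of $L$ by $\zeta\mapsto\zeta^{-n\varphi(b)}$. We put $\varphi(0)=0$.

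The orbifold anticanonical class is $\antican=(\omega_X^{-1},1-\age)$. Here $\age(b)=\sum_ja_j/n$ if $\bmu_n$ acts on the tangent space of $X$ along $\cS_b$ with weights $0\leqslant a_j<n$.

The orbifold degree of $(L,\varphi)$ on a stacky curve $f:\mathcal C\to X$ is $\deg f^*L+\sum_x\varphi(b_x)$, where $b_x$ is the sector of $f$ at the point $x$. The \emph{orbifold effective cone} consists of the real classes of non-negative degree on the general member of every covering family of stacky curves.
\end{definition}

For $\chi\in\Lambda^\vee$, let $L_\chi$ be the line bundle on $X$ whose sections are the functions of weight $\chi$ on $Y$. We write $L_i$ when $\chi$ is the $i$-th coordinate, and $s_i$ for the section of $L_i$ defined by $y_i$.

\begin{prop}\label{prop_pic}
The map $\chi\mapsto(L_\chi,\ b\mapsto-\chi(g_b))$ is an isomorphism from $\Lambda^\vee$ to $\Pic_{\orb}(X)$, and it sends $\kappa$ to $\antican$. The image $[D_i]$ of the $i$-th coordinate is a non-zero element of the orbifold effective cone.
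\end{prop}

\begin{proof}
The Picard group of $Y_\Q$ is trivial, and its units are the constant multiples of Laurent monomials in the $y_b$. So every line bundle on $X$ is some $L_\chi$, and $L_\chi$ is trivial exactly when $\chi$ is an integral combination of the coordinates indexed by $\Boxe^*$. These coordinates are sent to the pairs $[D_b]=(\cO_X,\mathbf 1_{\{b\}})$, which form a basis of the kernel of $\Pic_{\orb}(X)\to\Pic(X)$. The map is therefore bijective.

The tangent bundle of $[Y/T]$ is the quotient of $\bigoplus_iL_i$ by a trivial bundle. Hence $\omega_X^{-1}=L_\kappa$, and $\age(b)=\sum_\rho q_\rho(b)=1+\kappa(g_b)$ for $b\neq0$.

The class $[D_b]$ has non-negative degree on every stacky curve. Consider next $[D_\rho]=(L_\rho,-q_\rho)$. On the general member of a covering family, $s_\rho$ is not identically zero. A point $x$ with stabilizer $\bmu_n$ contributes $m/n$ to $\deg f^*L_\rho$, where $m\geqslant0$ is the order of $s_\rho$ in a local parameter. By equivariance $m/n\equiv q_\rho(b_x)\bmod\Z$, so $m/n-q_\rho(b_x)\geqslant0$. Thus the orbifold degree is non-negative.

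Finally, applying \eqref{eq_fan} to $-\beta(\sum_ie_i)$ gives a vector of $\Lambda_\R$ with all coordinates at least $1$. So no $[D_i]$ is zero.
\end{proof}

The classes $[D_i]$ are those of \cite{Bon}. From now on we identify $\Pic_{\orb}(X)^\vee$ with $\Lambda$. Then
\[
\nu(\D)=\int_{\D}e^{\kappa(\lambda)}\,d\lambda,
\]
where $d\lambda$ gives $\Lambda$ covolume $1$. A non-zero linear form which is non-negative on a cone is positive on its interior. Hence the coordinates $u_i$ of the vector $u$ in Theorem~\ref{thm_main} are positive.

\section{Local heights and the integral parametrization}\label{sec_heights}

\subsection{Definition of the multi-height}
The height is built from the canonical metrics and the residue maps.

A power of each line bundle on $X$ descends to the coarse toric variety, and so inherits the canonical continuous metrics $\|\cdot\|_v$ of \cite{BT} and \cite[Definition 9.2]{Sal}. They are characterized as follows. If $P$ is the image of $y\in(\Q_v^\times)^I$, then the numbers $-\log\|s_\rho(P)\|_v$ are the coefficients in \eqref{eq_fan} of the vector $\beta(-\log|y|_v)$. On the trivial bundles $L_b$ we have $\|s_b\|_v=1$. We write $H_L$ for the height defined by these metrics.

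A point $P\in X(\Q_p)$ extends to a representable morphism
\[
[\Spec\Z_p[\varpi]/\bmu_n]\longrightarrow X,\qquad\varpi^n=p,
\]
where $\varpi$ has weight $1$. We construct this extension in Theorem~\ref{thm_local}. The integer $n$ and the extension are unique (see \cite[Corollary 2.6]{ESZB} or \cite{BV}). The \emph{residue} $\psi_p(P)\in\Boxe$ is the sector which contains its closed point $B\bmu_{n,\F_p}\to X$.

\begin{definition}[\cite{DY,Bon}]
The multi-height of $P\in X(\Q)$ is the linear form $h(P)$ on $\Pic_{\orb}(X)_\R$ given by
\[
h(P)(L,\varphi)=\log H_L(P)+\sum_p\varphi(\psi_p(P))\log p.
\]
\end{definition}

A point $y\in Y(\Q_v)$ above $P$ determines a basis $\eta_i(y)$ of the fibre of $L_i$ at $P$, and $s_i(P)=y_i\eta_i(y)$. We define the \emph{local heights}, with values in $\R^I$, by
\[
h_\infty(y)=\bigl(-\log\|\eta_i(y)\|_\infty\bigr)_{i},\qquad
h_p(y)=\bigl(-\log\|\eta_i(y)\|_p\bigr)_{i}-\log(p)\,g_{\psi_p(P)}.
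\]
Evaluating $h(P)$ on the classes $[D_i]$ gives
\begin{equation}\label{eq_sum}
h(P)=\sum_vh_v(y)\qquad\text{for every $y\in Y(\Q)$ above $P$.}
\end{equation}

\subsection{Computation of the local heights}

\begin{definition}
A vector $w\in(\R\cup\{+\infty\})^I$ is \emph{reduced} if $w\geqslant0$ and its support $\{i\mid w_i\neq0\}$ is a cone.
\end{definition}

Thus a point of $\affine^I$ over a $p$-adic field is an integral point of $Y$ if and only if its vector of valuations is reduced.

\begin{lemma}\label{lem_reduction}
Suppose that $\sigma=\{i\mid w_i=+\infty\}$ is a cone. There is a unique $\ell(w)\in\Lambda_\R$ such that $w+\ell(w)$ is reduced. It is rational if the finite coordinates of $w$ are rational. If $w^M$ is obtained from $w$ by replacing $+\infty$ with $M$, then $\ell(w)=\ell(w^M)$ for all large $M$.
\end{lemma}

\begin{proof}
If $\sigma$ is empty, this is \eqref{eq_fan} for the vector $\beta(w)$. In general, $\beta(w^M)/M$ tends to $\sum_{\rho\in\sigma}b_\rho$. The union of the cones which do not contain $\sigma$ is closed and avoids this limit. So for large $M$ the support of $w^M+\ell(w^M)$ contains $\sigma$, and $w+\ell(w^M)$ is reduced. Conversely, if $\lambda\in\Lambda_\R$ and $w+\lambda$ is reduced, then $w^M+\lambda$ is reduced for all large $M$, whence $\lambda=\ell(w^M)$.
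\end{proof}

By uniqueness, $\ell(cw)=c\,\ell(w)$ for $c>0$, and $\ell(w-\lambda)=\ell(w)+\lambda$ for $\lambda\in\Lambda_\R$. The next statement is the main step of the proof.

\begin{theorem}\label{thm_local}
Let $y\in Y(\Q_v)$ lie above $P$. If $v=\infty$, then $h_\infty(y)=\ell(-\log|y|)$. If $v=p$, then $\ell(v_p(y))\equiv g_{\psi_p(P)}\bmod\Lambda$ and
\[
h_p(y)=\log(p)\bigl(\ell(v_p(y))-g_{\psi_p(P)}\bigr)\in\log(p)\Lambda.
\]
\end{theorem}

\begin{proof}
Put $w=-\log|y|_v$. If no coordinate of $y$ vanishes, the definition of the metrics says that $(-\log\|s_i(P)\|_v)_i=w+\ell(w)$. Hence
\[
(-\log\|\eta_i(y)\|_v)_i=\ell(w).
\]
This identity extends to every $y$: replace the zero coordinates by an element of $\Q_v^\times$ tending to $0$, and use the continuity of the metrics and the last assertion of Lemma~\ref{lem_reduction}.

It remains to find the residue. Let $g=\ell(v_p(y))\in\Lambda_\Q$, let $n$ be its order modulo $\Lambda$, and let $\varpi^n=p$. Translating $y$ by the value of the cocharacter $ng$ at $\varpi$, we get the point
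\[
z=(\varpi^{ng_i}y_i)_{i\in I}.
\]
Its vector of valuations $v_p(y)+g$ is reduced, so $z\in Y(\Z_p[\varpi])$. Since $y_i\in\Q_p$, the coordinate $z_i$ has weight $ng_i$ under $\bmu_n$. So $z$ is equivariant for the embedding $\bmu_n\to T$ attached to $g$, and it defines a representable morphism $[\Spec\Z_p[\varpi]/\bmu_n]\to X$. Over $\Q_p$, the translation above identifies this morphism with $P$. Its closed point lies in $[Y^g/T]$, so $g\equiv g_{\psi_p(P)}\bmod\Lambda$.
\end{proof}

For $t\in T(\Q_v)=\Lambda\otimes\Q_v^\times$, the vector $\log|t|_v$ belongs to $\Lambda_\R$, and the theorem gives
\begin{equation}\label{eq_equiv}
h_v(ty)=h_v(y)+\log|t|_v.
\end{equation}

\subsection{The parametrization}

\begin{Notations}
Let $A$ be the set of $a\in(\Z\cup\{+\infty\})^I$ such that $a+g_b$ is reduced for some $b\in\Boxe$. The coordinates of $g_b$ are less than $1$, so $a\geqslant0$ for all $a\in A$. By Theorem~\ref{thm_local}, the zero set of $h_p$ is
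\[
\Omega_p=\{y\in\Z_p^I\mid v_p(y)\in A\}.
\]
Let $\Omega$ be the set of $y\in\Z^I$ which belong to $\Omega_p$ for every $p$.
\end{Notations}

\begin{cor}\label{cor_param}
The map $\Omega/T(\Z)\to X(\Q)$ is bijective. If $y\in\Omega$ lies above $P$, then $h(P)=h_\infty(y)$.
\end{cor}

\begin{proof}
Let $y\in Y(\Q)$. For almost all $p$ the vector $v_p(y)$ is reduced, and then $h_p(y)=0$. So $(h_p(y))_p$ belongs to $\bigoplus_p\log(p)\Lambda$. By unique factorization, $t\mapsto(\log|t|_p)_p$ maps $T(\Q)$ onto this group, with kernel $T(\Z)$. By \eqref{eq_equiv}, the orbit $T(\Q)y$ therefore meets $\Omega$ in exactly one orbit of $T(\Z)$. The second assertion follows from \eqref{eq_sum}.
\end{proof}

For a compact set $\D\subset\Lambda_\R$, put $\cR(\D)=\{x\in\R_{>0}^I\mid h_\infty(x)\in\D\}$. For $\lambda\in\Lambda_\R$, the equality $h_\infty(x)=\lambda$ means that $\lambda-\log x$ is reduced. Thus, with $\Sigma_{\max}$ the set of maximal cones,
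\begin{equation}\label{eq_region}
\log\cR(\D)=\bigcup_{\sigma\in\Sigma_{\max}}\{\lambda-c\mid\lambda\in\D,\ c\in\R_{\geqslant0}^\sigma\}.
\end{equation}

\section{The Tamagawa number}\label{sec_tamagawa}

\subsection{The local measures}
Let $dy$ be the usual Haar measure on $\Q_v^I$, and let $dt=\prod_jdt_j/|t_j|_v$ on $T(\Q_v)\simeq(\Q_v^\times)^r$. By \eqref{eq_equiv}, the measure $e^{-\kappa(h_v(y))}dy$ on $Y(\Q_v)$ is invariant under $T(\Q_v)$.

\begin{definition}\label{def_tamagawa}
The measure $\mu_{X,v}$ on $X(\Q_v)$ is the quotient of this measure by $dt$. That is, for measurable $f\geqslant0$ and any choice of points $y_P$ above $P$,
\begin{equation}\label{eq_quotient}
\int_{Y(\Q_v)}f(y)e^{-\kappa(h_v(y))}\,dy=\int_{X(\Q_v)}\int_{T(\Q_v)}f(ty_P)\,dt\,d\mu_{X,v}(P).
\end{equation}
The Tamagawa number of $X$ is
\[
\tau_{\orb}(X)=\sharp G(\Z)\cdot\mu_{X,\infty}(X(\R))\prod_p\Bigl(1-\frac1p\Bigr)^r\mu_{X,p}(X(\Q_p)).
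\]
\end{definition}

The convergence of the product is part of Lemma~\ref{lem_mobius}.

\begin{prop}\label{prop_volumes}
For every prime $p$ and every compact set $\D\subset\Lambda_\R$, we have
\begin{align*}
\Vol(\Omega_p)&=(1-1/p)^r\,\mu_{X,p}(X(\Q_p)),\\
2^{\sharp I}\Vol(\cR(\D))&=2^r\,\nu(\D)\,\mu_{X,\infty}(X(\R)).
\end{align*}
Moreover $\mu_{X,\infty}(X(\R))=2^{\dim X}\sum_{\sigma\in\Sigma_{\max}}\sharp(N/N_\sigma)$, where $N_\sigma=\sum_{\rho\in\sigma}\Z b_\rho$.
\end{prop}

\begin{proof}
Apply \eqref{eq_quotient} to $f=\mathbf 1_{\Omega_p}$. By Theorem~\ref{thm_local} and \eqref{eq_equiv}, the elements $t$ with $ty_P\in\Omega_p$ form a coset of $T(\Z_p)$, whose volume is $(1-1/p)^r$. This gives the first identity. For the second, take $f=e^{\kappa\circ h_\infty}\cdot(\mathbf 1_\D\circ h_\infty)$. The map $t\mapsto\log|t|$ sends $dt$ to $2^rd\lambda$, so the inner integral is $2^r\nu(\D)$.

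Finally, $\Vol(\cR(\D))$ is the integral of $e^\kappa$ over \eqref{eq_region}. By the uniqueness in Lemma~\ref{lem_reduction}, the piece indexed by $\sigma$ meets the others only where $c_\rho=0$ for some $\rho\in\sigma$. The map $(\lambda,c)\mapsto\lambda-c$ has Jacobian $[\Z^I:\Lambda\oplus\Z^\sigma]=\sharp(N/N_\sigma)$, so this piece contributes $\sharp(N/N_\sigma)\nu(\D)$. We conclude since $\sharp I-r=\dim X$.
\end{proof}

\begin{remark}\label{rem_constant}
Let us compare these definitions with those of \cite{Bon}. The conditions defining $\Omega$ are those of \cite[Definition 6.1]{Bon}, stated with cones instead of primitive collections. The local heights constructed in \cite[\S8]{Bon} are equal to ours, up to the base of the logarithms. At a prime, both are equivariant and vanish on $\Omega_p$. At infinity, both are continuous, and they agree on $Y(\Q)$ because both families sum to $h$. The measures $\mu_{X,v}$ are therefore the same.

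The only difference is the factor $\sharp G(\Z)$. It appears in the numerator at the beginning of \cite[\S10]{Bon}, but in the denominator in the final formula. To decide, take $X=B\bmu_2$, so that $N=\Z/2\Z$ and $\Lambda=2\Z\subset\Z$. The rational points are the squarefree integers $k$ of either sign, and $h(k)=\log|k|$. For $\D_1=[0,\log2]$ and $u=1$, the count is asymptotic to $12B/\pi^2$. On the other hand $\nu(\D_1)=\frac12$, $\mu_{X,\infty}(X(\R))=2$, and the Euler product is $6/\pi^2$. The remaining factor must be $2=\sharp G(\Z)$.
\end{remark}

\subsection{The mass formula}
This paragraph is not needed for Theorem~\ref{thm_main}.

\begin{proof}[Proof of Theorem~\ref{thm_mass}]
The set $\Omega_p$ is the disjoint union, over $b\in\Boxe$, of the sets on which $v_p(y)+g_b$ is reduced. Let $y'$ be obtained from $y$ by replacing $y_\rho$ with $0$ whenever $q_\rho(b)>0$, and by dividing $y_b$ by $p$ if $b\neq0$. Then $v_p(y)+g_b$ is reduced if and only if the discarded coordinates lie in $\Z_p$ and $y'\in Y^{g_b}(\Z_p)$. So this set has volume $\Vol(Y^{g_b}(\Z_p))$ if $b=0$, and $p^{-1}\Vol(Y^{g_b}(\Z_p))$ otherwise. The scheme $Y^{g_b}$ is open in an affine space of dimension $r+\dim\cS_b$. By the orbit--stabilizer formula,
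\[
\Vol(Y^{g_b}(\Z_p))=\frac{\sharp Y^{g_b}(\F_p)}{p^{r+\dim\cS_b}}=\Bigl(1-\frac1p\Bigr)^r\,\frac{\sharp_{\gr}\cS_b(\F_p)}{p^{\dim\cS_b}}.
\]
Now sum over $b$ and apply Proposition~\ref{prop_volumes}.
\end{proof}

\section{Counting the rational points}\label{sec_count}

\subsection{Lattice points}
The following weak form of Davenport's principle \cite{Dav} is enough for us.

\begin{lemma}\label{lem_lattice}
Let $\cR\subset(0,K]^I$ be a Borel set which meets each line parallel to a coordinate axis in at most $k$ intervals. For all $\delta\in\R_{>0}^I$,
\[
\Bigl|\,\sharp\Bigl(\cR\cap\prod_i\delta_i\Z\Bigr)\prod_i\delta_i-\Vol(\cR)\Bigr|\leqslant kK^{\sharp I-1}\sum_i\min(\delta_i,K).
\]
\end{lemma}

\begin{proof}
Let $m_i$ be the measure on $(0,K]$ which gives mass $\delta_i$ to each multiple of $\delta_i$. Its total mass is at most $K$, and on any interval it differs from the Lebesgue measure by at most $\min(\delta_i,K)$. The first term on the left is $(\bigotimes_im_i)(\cR)$. Replace the factors $m_i$ by the Lebesgue measure one at a time. By Fubini's theorem, the $i$-th replacement changes the measure of $\cR$ by at most $kK^{\sharp I-1}\min(\delta_i,K)$.
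\end{proof}

\subsection{The M\"obius function}

\begin{Notations}
For $a\in\N^I$ and $d\in\Z_{>0}^I$, we put $\Pi(d)=\prod_id_i$ and
\[
\mu_{\loc}(a)=\sum_{J\subset I}(-1)^{\sharp J}\,\mathbf 1_A\Bigl(a-\sum_{j\in J}e_j\Bigr),\qquad\mu(d)=\prod_p\mu_{\loc}(v_p(d)).
\]
We set $\theta_\rho=1-\varepsilon$ for $\rho\in\Sigma(1)$ and $\theta_b=\frac12-\varepsilon$ for $b\in\Boxe^*$.
\end{Notations}

Telescoping in each coordinate gives
\begin{equation}\label{eq_mobius}
\sum_{0\leqslant a'\leqslant a}\mu_{\loc}(a')=\mathbf 1_A(a),\qquad\text{hence}\qquad\sum_{d\mid x}\mu(d)=\mathbf 1_\Omega(x)\quad(x\in\Z_{>0}^I).
\end{equation}

\begin{lemma}\label{lem_mobius}
For each $i\in I$, the series $\sum_d|\mu(d)|\,d_i^{\theta_i}/\Pi(d)$ converges. Moreover
\[
\sum_d\frac{\mu(d)}{\Pi(d)}=\prod_p\Vol(\Omega_p),
\]
and this product is absolutely convergent and positive.
\end{lemma}

\begin{proof}
The vectors $0$, $e_\rho$ and $e_b+g_b$ are reduced, so $A$ contains $0$ and all the $e_j$. Thus $\mu_{\loc}(0)=1$ and $\mu_{\loc}(e_j)=0$. For a ray $\rho$, the value $\mathbf 1_A(a)$ does not change as $a_\rho$ runs over the positive integers, so $\mu_{\loc}(a)=0$ if $a_\rho\geqslant2$.

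Hence every $a\neq0$ with $\mu_{\loc}(a)\neq0$ satisfies $\kappa(a)\geqslant2$ and $a_\rho\leqslant1$ for all rays $\rho$. For both kinds of index $i$, this gives $\theta_ia_i\leqslant(1-\varepsilon)\kappa(a)/2$. Since $|\mu_{\loc}|\leqslant2^{\sharp I}$, the Euler factor of the first series is
\[
\sum_a|\mu_{\loc}(a)|\,p^{\theta_ia_i-\kappa(a)}\leqslant1+2^{\sharp I}\sum_{\kappa(a)\geqslant2}p^{-(1+\varepsilon)\kappa(a)/2}=1+O(p^{-1-\varepsilon}).
\]
This proves all the assertions of convergence.

The set of $y\in\Z_p^I$ with $v_p(y)\geqslant a$ has volume $p^{-\kappa(a)}$. Integrating the first identity of \eqref{eq_mobius} over $\Z_p^I$ therefore gives $\Vol(\Omega_p)=\sum_a\mu_{\loc}(a)p^{-\kappa(a)}$, which is the Euler factor of the second series. It is positive because $\Omega_p\supset(\Z_p^\times)^I$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
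By Corollary~\ref{cor_param}, we must count the orbits of $T(\Z)$ on the set of $y\in\Omega$ with $h_\infty(y)\in\D_B$. Choose $K\geqslant1$ such that $e^{\lambda_i}\leqslant K$ for all $\lambda\in\D_1$ and $i\in I$. The vector $h_\infty(y)-\log|y|$ is reduced, hence non-negative, so these points satisfy $|y_i|\leqslant KB^{u_i}$. Those with $y_\rho=0$ therefore number $O(B^{\kappa(u)-u_\rho})$, and no $y_b$ vanishes.

A point with non-zero coordinates has stabilizer $G(\Z)$, so its orbit has $2^r/\sharp G(\Z)$ elements. Our conditions do not depend on the signs of the coordinates. Hence
\begin{equation}\label{eq_orbits}
\sharp\{P\in X(\Q)\mid h(P)\in\D_B\}=\sharp G(\Z)\,2^{\sharp I-r}S(B)+O\Bigl(\sum_\rho B^{\kappa(u)-u_\rho}\Bigr),
\end{equation}
where $S(B)=\sharp(\Omega\cap\cR(\D_B))$.

Put $\cR=\cR(\D_1)$. By \eqref{eq_region}, $\cR$ is contained in $(0,K]^I$ and $\log\cR$ is a finite union of closed convex sets. So Lemma~\ref{lem_lattice} applies to $\cR$. Also, $x\in\cR(\D_B)$ if and only if $(B^{-u_i}x_i)_i\in\cR$. We use \eqref{eq_mobius}, then Lemma~\ref{lem_lattice} with $\delta_i=d_iB^{-u_i}$ and the bound $\min(\delta_i,K)\leqslant K\delta_i^{\theta_i}$, and finally Lemma~\ref{lem_mobius}:
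\begin{align*}
S(B)&=\sum_d\mu(d)\,\sharp\Bigl(\cR\cap\prod_id_iB^{-u_i}\Z\Bigr)\\
&=B^{\kappa(u)}\sum_d\frac{\mu(d)}{\Pi(d)}\Bigl(\Vol(\cR)+O\Bigl(\sum_id_i^{\theta_i}B^{-\theta_iu_i}\Bigr)\Bigr)\\
&=B^{\kappa(u)}\Bigl(\Vol(\cR)\prod_p\Vol(\Omega_p)+O\Bigl(\sum_iB^{-\theta_iu_i}\Bigr)\Bigr).
\end{align*}
We insert this in \eqref{eq_orbits}. By Proposition~\ref{prop_pic} we have $\kappa(u)=\langle\antican,u\rangle$, and by Proposition~\ref{prop_volumes},
\[
\sharp G(\Z)\,2^{\sharp I-r}\Vol(\cR)\prod_p\Vol(\Omega_p)=\nu(\D_1)\,\tau_{\orb}(X).
\]
This is the stated formula. The constant $\tau_{\orb}(X)$ is positive by Proposition~\ref{prop_volumes} and Lemma~\ref{lem_mobius}.
\end{proof}

\end{document}
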